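\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\om}{\omega}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Afr}{\mathfrak{A}}
\newcommand{\fr}{{}^{\smallfrown}}
\newcommand{\upto}{\mathop{\upharpoonright}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mcone}{^{\triangledown}_{\mathbf{m}}}
\newcommand{\leQ}{\leq_{\mathcal{Q}}}
\newcommand{\nleQ}{\not\leq_{\mathcal{Q}}}
\newcommand{\Glip}{G_{\mathbf{lip}}}

\title[The uniform Martin's conjecture for many-one degrees]{A short proof of the uniform Martin's conjecture for many-one degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

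\begin{document}

\begin{abstract}
Kihara and Montalb\'an showed that the uniformly invariant functions from Turing degrees to many-one degrees, compared on a cone, are ordered like the Wadge degrees. We give a short proof of this theorem for values in an arbitrary better-quasi-order. One game shows directly that every uniformly invariant function is equivalent to a uniformly order-preserving one, and for such functions the correspondence is easy.
\end{abstract}

\maketitle

\section{Introduction}

Slaman and Steel \cite{Ste82,SS88} classified the uniformly Turing-invariant functions up to Turing equivalence on a cone, and Becker \cite{Bec88} connected their classification with pointclasses. Kihara and Montalb\'an \cite{KM18} discovered that the whole Wadge hierarchy appears if the values are compared by many-one reducibility instead. Their theorem has since been used in the study of real-valued functions \cite{Kih19} and has suggested new forms of Martin's conjecture \cite{DM}. We know of no proof besides the original one, and our purpose is to give a simpler one.

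We begin with the definitions from \cite{KM18}. For $A,B\in 2^\om$ and $C\in\om^\om$, write $A\leq_m^C B$ if some total $C$-computable $\psi$ satisfies $A(n)=B(\psi(n))$ for all $n$. The superscript is dropped when $\psi$ is computable. We say that $X\leq_T Y$ \emph{via $e$} if $X=\Phi_e(Y)$, and that $A\leq_m B$ \emph{via $e$} if the $e$-th partial computable function $\varphi_e$ is such a $\psi$.

\begin{definition}
A function $f\colon\om^\om\to 2^\om$ is \emph{uniformly order preserving} (UOP) if, for some computable $u$ and all $X,Y,e$,
\[
X\leq_T Y\text{ via }e\ \Longrightarrow\ f(X)\leq_m f(Y)\text{ via }u(e).
\]
It is \emph{uniformly invariant} (UI) if, for some computable $u$ and all $X,Y,i,j$,
\[
X\equiv_T Y\text{ via }(i,j)\ \Longrightarrow\ f(X)\equiv_m f(Y)\text{ via }u(i,j).
\]
We write $f\leq\mcone g$ if there is a $C$ such that $f(X)\leq_m^C g(X)$ for all $X\geq_T C$.
\end{definition}

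Clearly UOP functions are UI. For $\A,\B\colon\om^\om\to 2$, Wadge reducibility $\A\leq_w\B$ means that $\A=\B\circ\theta$ for some continuous $\theta\colon\om^\om\to\om^\om$.

\begin{theorem}[Kihara--Montalb\'an; AD$+$DC]\label{thm:two}
The $\equiv\mcone$-degrees of UI functions $\om^\om\to 2^\om$, ordered by $\leq\mcone$, are isomorphic to the Wadge degrees of subsets of $\om^\om$. Each of these $\equiv\mcone$-degrees contains a UOP function.
\end{theorem}

\subsection{Values in a better-quasi-order}

Let $\Q$ be a quasi-order. For $A,B\in\Q^\om$, a many-one reduction $\psi$ is now required to satisfy $A(n)\leQ B(\psi(n))$ for all $n$. For $\A,\B\colon\om^\om\to\Q$, a Wadge reduction $\theta$ is required to satisfy $\A(X)\leQ\B(\theta(X))$ for all $X$. The other definitions are unchanged. The case of sets is that of the two-element antichain $\Q=2$.

Let $[\om]^\om$ be the space of infinite subsets of $\om$, and put $S^-=S\setminus\{\min S\}$. A map $F\colon[\om]^\om\to\Q$ is \emph{bad} if $F(S)\nleQ F(S^-)$ for every $S$. We call $\Q$ a \emph{better-quasi-order} (bqo) if no continuous map into the discrete space $\Q$ is bad; see \cite{Sim85}. The general form of the theorem is as follows.

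\begin{theorem}[Kihara--Montalb\'an; AD$^+$]\label{thm:Q}
Let $\Q$ be a bqo. The $\equiv\mcone$-degrees of UI functions $\om^\om\to\Q^\om$, ordered by $\leq\mcone$, are isomorphic to the Wadge degrees of functions $\om^\om\to\Q$. Each of these $\equiv\mcone$-degrees contains a UOP function.
\end{theorem}

In \cite{KM18} the second assertion is a by-product of the first, so the reductions have to be built for functions that are only known to be UI. This is done by restricting to pointed perfect trees and transferring strategies among four games. The self-dual degrees need a separate argument, which uses the Erd\H{o}s--Tarski theorem and an extension of a theorem of Cenzer, Downey, Jockusch and Shore on thin $\Pi^0_1$ classes.

We prove the second assertion directly: a counterexample would yield another one of smaller Lipschitz degree. Only UOP functions then have to be compared, and this takes one paragraph in each direction. The proof uses no pointed trees, thin classes, Erd\H{o}s--Tarski theorem or recursion theorem, and it has no separate case for self-dual degrees.

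\subsection{Background on Lipschitz and Wadge degrees}

A map $\theta\colon\om^\om\to\om^\om$ is \emph{Lipschitz} if $X\upto k$ determines $\theta(X)\upto k$ for every $k$. It is a \emph{contraction} if $X\upto k$ determines $\theta(X)\upto(k+1)$. In all our games the players alternate, Player I starts, and nobody may pass. Strategies for I are thus contractions, and strategies for II are Lipschitz maps. We identify strategies with reals coding them.

Write $\A\leq_L\B$ if there is a Lipschitz Wadge reduction of $\A$ to $\B$. This says that II has a winning strategy in the game $\Glip(\A,\B)$, in which I plays $X$, II plays $Y$, and II wins if $\A(X)\leQ\B(Y)$. So, under AD,
\begin{equation}\label{eq:lip}
\A\not\leq_L\B\iff\text{some contraction $\tau$ has }\A(\tau(Y))\nleQ\B(Y)\text{ for all }Y.
\end{equation}

A function $\A$ is \emph{self-dual} if some continuous $\theta$ has $\A(\theta(X))\nleQ\A(X)$ for all $X$. Joins are defined by $(\bigoplus_i\A_i)(i\fr X)=\A_i(X)$. We use two known facts, both valid under the hypothesis
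\begin{equation}\tag{$*$}
\text{AD and DC$_{\mathbb R}$ hold, and no map $[\om]^\om\to\Q$ whatsoever is bad.}
\end{equation}
For $\Q=2$ they are due to Martin--Monk and to Steel--Van Wesep respectively (see \cite{VW78}). The general versions come from van Engelen--Miller--Steel \cite{EMS87} and Block \cite{Blo14}.

\begin{fact}\label{fact:wf}
There is no infinite $<_L$-descending sequence of functions $\om^\om\to\Q$.
\end{fact}

\begin{fact}\label{fact:join}
Every function $\om^\om\to\Q$ is Wadge equivalent to a join $\bigoplus_{i\in\om}\A_i$ of non-self-dual functions.
\end{fact}

\subsection{The set-theoretic hypotheses}

The axioms in Theorems \ref{thm:two} and \ref{thm:Q} enter only through the following statement.

\begin{fact}\label{fact:star}
Under AD$+$DC, $(*)$ holds for $\Q=2$. Under AD$^+$, it holds for every bqo $\Q$.
\end{fact}

We assume $(*)$ from now on, except in the proof of Fact \ref{fact:star}. These three facts correspond to the background that \cite{KM18} takes from the literature, and none of them concerns Turing degrees. Granting them, the proof is complete at the end of Section \ref{sec:uop}. To keep the paper self-contained, we prove them in Section \ref{sec:facts}.

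\section{The Plan}

The isomorphism is the one of \cite{KM18}. For $f\colon\om^\om\to\Q^\om$, define $\Afr(f)\colon\om^\om\to\Q$ by
\[
\Afr(f)(n\fr X)=f(X)(n).
\]
The next three sections prove the following three propositions, independently of one another.

\begin{proposition}\label{prop:onto}
For each $\A\colon\om^\om\to\Q$ there is a UOP function $g$ with $\Afr(g)\equiv_w\A$.
\end{proposition}

\begin{proposition}\label{prop:embed}
If $f$ and $g$ are UOP, then $f\leq\mcone g$ if and only if $\Afr(f)\leq_w\Afr(g)$.
\end{proposition}

\begin{proposition}\label{prop:uop}
For each UI function $f$ there is a UOP function $h\equiv\mcone f$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:two} and \ref{thm:Q}]
By Proposition \ref{prop:uop}, each degree of UI functions has a UOP member $h$. Send that degree to the Wadge degree of $\Afr(h)$. This map is well defined and an order embedding by Proposition \ref{prop:embed}, and it is onto by Proposition \ref{prop:onto}.
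\end{proof}

Uniformity will be used in the following form. If $f$ is UOP and $X\leq_T Y$, then $f(X)(n)\leQ f(Y)(n')$, where $n'$ depends only on $n$ and on the index of the reduction. The same holds if $f$ is UI and $X\equiv_T Y$, with $n'$ depending on $n$ and the pair of indices.

Twice we will want to choose the Turing reduction after seeing $n'$. The next lemma makes this possible: it provides fixed functionals that read their instructions from the oracle. Writing strategies into the oracle goes back to Martin \cite{Mar68}. Here it does the work that the recursion theorem does in \cite{Ste82,KM18}.

\begin{lemma}\label{lem:code}
There are total Turing functionals $\Lambda_0,\Lambda_1,\dots$ such that, for every sequence $\theta_0,\theta_1,\dots$ of Lipschitz maps, some $D\in\om^\om$ satisfies
\[
\Lambda_j(D\oplus Y)=\theta_j(D\oplus Y)\qquad\text{for all $j$ and $Y$.}
\]
\end{lemma}

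\begin{proof}
Code pairs $(j,s)\in\om\times\om^{<\om}$ by numbers $\la j,s\ra$, and put
\[
\Lambda_j(W)(k)=W\bigl(2\la j,W\upto(k+1)\ra\bigr).
\]
For $s$ of length $k+1$, let $D(\la j,s\ra)$ be the common value of $\theta_j(W)(k)$ for $W\supset s$. This works because $(D\oplus Y)(2i)=D(i)$.
\end{proof}

\section{Surjectivity}

We use a variant of the diagonal game of \cite[Section 3]{KM18}. Letting Player II name a Turing functional allows us to read off $g$ from the winning strategies.

\begin{proof}[Proof of Proposition \ref{prop:onto}]
By Fact \ref{fact:join}, we may assume that $\A=\bigoplus_i\A_i$ with no $\A_i$ self-dual. For each $i$, consider the game in which I plays $Z$, II plays $e\fr W$, and II wins if $\Phi_e(W)$ is total and $\A_i(\Phi_e(W))\nleQ\A_i(Z)$. A winning strategy for II would give a continuous map $Z\mapsto\Phi_e(W)$ showing that $\A_i$ is self-dual. Hence I has a winning strategy $\tau_i$, which means that
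\begin{equation}\label{eq:tau}
\A_i(\Phi_e(W))\leQ\A_i(\tau_i(e\fr W))\qquad\text{whenever $\Phi_e(W)$ is total.}
\end{equation}
Let $C=\bigoplus_i\tau_i$, and define
\[
g(X)(\la i,e\ra)=\A_i\bigl(\tau_i(e\fr(C\oplus X))\bigr).
\]
The definition itself gives $\Afr(g)\leq_w\A$. If $e$ is an index for the projection $C\oplus X\mapsto X$, then \eqref{eq:tau} gives $\A_i(X)\leQ g(X)(\la i,e\ra)$. So $\A\leq_w\Afr(g)$ as well.

Suppose now that $X=\Phi_d(Y)$. From $d,i,e$ alone we can compute an index $e'$ with $\tau_i(e\fr(C\oplus X))=\Phi_{e'}(C\oplus Y)$. By \eqref{eq:tau},
\[
g(X)(\la i,e\ra)=\A_i(\Phi_{e'}(C\oplus Y))\leQ g(Y)(\la i,e'\ra).
\]
Thus $g$ is UOP.
\end{proof}

\section{The Embedding Lemmas}

Proposition \ref{prop:embed} is the conjunction of the two lemmas below.

A Wadge reduction sends $n\fr X$ to some $m\fr Y$, where $m$ may depend on $X$. To get a many-one reduction with a fixed oracle, we want $m$ to depend on $n$ only. We arrange this by feeding the Wadge reduction zeros until it commits to $m$. Similar padding is used in \cite[Section 5]{KM18}.

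\begin{lemma}
If $f$ and $g$ are UOP and $\Afr(f)\leq_w\Afr(g)$, then $f\leq\mcone g$.
\end{lemma}

\begin{proof}
A single functional recovers $X$ from $0^k1\fr X$ for all $k$ and $X$. So there is a computable $p$ with
\[
f(X)(n)\leQ f(0^k1\fr X)(p(n))\qquad\text{for all }n,k,X.
\]
Let $\theta$ reduce $\Afr(f)$ to $\Afr(g)$. By continuity at $p(n)\fr 0^\om$, there are numbers $k(n)$ and $m(n)$ such that $\theta$ sends every extension of $p(n)\fr 0^{k(n)}$ to a real starting with $m(n)$. Let $C$ compute $k$, $m$ and a code for $\theta$.

Fix $X\geq_T C$, and write $\theta(p(n)\fr 0^{k(n)}1\fr X)=m(n)\fr Y_n$. The reals $Y_n$ are uniformly computable from $X$, so $Y_n\leq_T X$ via $e(n)$ for some computable function $e$. If $u$ witnesses that $g$ is UOP, then
\[
f(X)(n)\leQ g(Y_n)(m(n))\leQ g(X)\bigl(\varphi_{u(e(n))}(m(n))\bigr).
\]
The last argument is a $C$-computable function of $n$. Hence $f(X)\leq_m^C g(X)$.
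\end{proof}

\begin{lemma}
If $f$ is UOP and $\Afr(f)\not\leq_w\Afr(g)$, then $f\not\leq\mcone g$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:lip} to $\Afr(f)$ and $\Afr(g)$, and write the resulting contraction as $m\fr W\mapsto n\fr\tau_m(W)$. Here $n$ is a constant, each $\tau_m$ is Lipschitz, and
\[
f(\tau_m(W))(n)\nleQ g(W)(m)\qquad\text{for all }m,W.
\]
Since $f$ is UOP, there are numbers $q_j$ with
\[
f(\Lambda_j(W))(n)\leQ f(W)(q_j)\qquad\text{for all }j,W.
\]
Given $C$, list the total $C$-computable functions as $\psi_0,\psi_1,\dots$. Take $D$ from Lemma \ref{lem:code} for the maps $\theta_j=\tau_{\psi_j(q_j)}$, and let $W=D\oplus C$. The two displays, with $m=\psi_j(q_j)$, give
\[
f(W)(q_j)\nleQ g(W)(\psi_j(q_j))\qquad\text{for all }j.
\]
So $W\geq_T C$, but no $\psi_j$ reduces $f(W)$ to $g(W)$.
\end{proof}

\section{From Invariance to Order Preservation}\label{sec:uop}

Let $f$ be UI. For $D\in\om^\om$, put
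\[
f_D(X)=f(D\oplus X).
\]
Then $f_D$ is UI. Also $f_D\equiv\mcone f$, since $D\oplus X\equiv_T X$ whenever $X\geq_T D$. The map $n\fr X\mapsto n\fr(D\oplus X)$ shows that $\Afr(f_D)\leq_L\Afr(f)$.

\begin{definition}
In the game $G(f)$, the players move as follows:
\[
\begin{array}{c|ccccccc}
\mathrm{I} & n & & (x_0,z_0) & & (x_1,z_1) & & \cdots\\
\mathrm{II} & & m & & y_0 & & y_1 & \cdots
\end{array}
\]
They produce numbers $n,m$ and reals $X,Z,Y$. Player II wins if
\[
f(X)(n)\leQ f(Z\oplus Y)(m).
\]
\end{definition}

This is a relative of Steel's game \cite[Lemma 1]{Ste82} and of its version in \cite{KM18}, in which II must name an index that computes I's real. In $G(f)$, Player I simply writes half of II's oracle.

\begin{lemma}\label{lem:I}
If I has a winning strategy in $G(f)$, then $\Afr(f_D)<_L\Afr(f)$ for some $D$.
\end{lemma}

\begin{proof}
Let $n$ be the first move of the strategy, and let $X_m(W)$ and $Z_m(W)$ be the reals it produces when II plays $m\fr W$. The maps $X_m$ and $Z_m$ are contractions, and
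\[
f(X_m(W))(n)\nleQ f(Z_m(W)\oplus W)(m)\qquad\text{for all }m,W.
\]
We have $W\equiv_T\Lambda_j(W)\oplus W$ via indices that depend only on $j$. Since $f$ is UI, there are numbers $p_j$ with
\[
f(W)(j)\leQ f(\Lambda_j(W)\oplus W)(p_j)\qquad\text{for all }j,W.
\]
Take $D$ from Lemma \ref{lem:code} for the maps $\theta_j=Z_{p_j}$. When $W=D\oplus Y$ and $m=p_j$, the two displays have the same right-hand side. Therefore
\[
f(X_{p_j}(D\oplus Y))(n)\nleQ f_D(Y)(j)\qquad\text{for all }j,Y.
\]
The map $j\fr Y\mapsto n\fr X_{p_j}(D\oplus Y)$ is a contraction, so $\Afr(f)\not\leq_L\Afr(f_D)$ by \eqref{eq:lip}.
\end{proof}

\begin{lemma}\label{lem:II}
If II has a winning strategy in $G(f)$, then there is a UOP function $h\equiv\mcone f$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the strategy, and suppose that $U=\Phi_e(V)$. Let I play a number $n$ and the reals $X=\sigma\oplus U$ and $Z=\sigma\oplus V$. Let $m$ and $Y$ be the reply of $\sigma$. Then $m$ depends only on $n$. The real $Z$ computes the whole play via an index depending only on $e$ and $n$, so $Z\oplus Y\equiv_T Z$ via indices depending only on $e$ and $n$. Since $\sigma$ wins and $f$ is UI, we get
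\[
f_\sigma(U)(n)\leQ f(Z\oplus Y)(m)\leQ f_\sigma(V)(r(e,n)),
\]
where the number $r(e,n)$ does not depend on $U$ or $V$. (If $\Phi_e$ is total on no oracle, let $r(e,n)=0$.)

The function $r$ need not be computable, so we renumber the coordinates. Using a pairing function with $\la e,k\ra\geq k$, define $v\colon\om\to\om$ by recursion:
\[
v(2n)=n,\qquad v(2\la e,k\ra+1)=r(e,v(k)).
\]
Let $h(U)(k)=f_\sigma(U)(v(k))$. Then $f_\sigma(U)\leq_m h(U)\leq_m^v f_\sigma(U)$ for all $U$, so $h\equiv\mcone f_\sigma\equiv\mcone f$. If $U=\Phi_e(V)$, then $h(U)(k)\leQ h(V)(2\la e,k\ra+1)$ for all $k$. So $h$ is UOP.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:uop}]
Suppose that $f$ is a counterexample. By Lemma \ref{lem:II} and determinacy, I has a winning strategy in $G(f)$. Lemma \ref{lem:I} then gives a $D$ with $\Afr(f_D)<_L\Afr(f)$. Since $f_D\equiv\mcone f$, the function $f_D$ is again a counterexample. Repeating this step, with DC$_{\mathbb R}$ choosing the successive reals $D$, we contradict Fact \ref{fact:wf}.
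\end{proof}

\section{The Proofs of the Background Facts}\label{sec:facts}

We claim no novelty for this section. The first proof is that of \cite[Theorem 3.2]{EMS87}. The second uses the same Martin--Monk method of infinite compositions, as do the proofs in \cite{VW78,Blo14}. An infinite set $S$ is always enumerated as $s_0<s_1<\cdots$.

\begin{proof}[Proof of Fact \ref{fact:wf}]
Suppose that $\A_0>_L\A_1>_L\cdots$. For $i<j$, use \eqref{eq:lip} to choose a contraction $\tau_{ij}$ with $\A_i(\tau_{ij}(Y))\nleQ\A_j(Y)$ for all $Y$. As these maps are contractions, the limit
\[
Z_S=\lim_{l\to\infty}\tau_{s_0s_1}\circ\tau_{s_1s_2}\circ\dots\circ\tau_{s_ls_{l+1}}(0^\om)
\]
exists for each $S\in[\om]^\om$, and $Z_S=\tau_{s_0s_1}(Z_{S^-})$. So $S\mapsto\A_{s_0}(Z_S)$ is bad, contrary to $(*)$.
\end{proof}

\begin{proof}[Proof of Fact \ref{fact:join}]
For a string $t$, let $[t]$ be the set of reals extending $t$, and put $\A_t(Z)=\A(t\fr Z)$. It suffices to show that every real has an initial segment $t$ for which $\A_t$ is not self-dual. Indeed, the sets $[t]$ for the minimal such $t$ then form a clopen partition of $\om^\om$. So $\A$ is Wadge equivalent to the join of these $\A_t$, with repetitions if there are only finitely many.

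Suppose that $X$ has no such initial segment. For each $k$, choose a continuous $\theta_k\colon[X\upto k]\to[X\upto k]$ with $\A(\theta_k(Z))\nleQ\A(Z)$ for all $Z\in[X\upto k]$. For a finite set $a=\{a_0<\dots<a_l\}$, the composition $\theta_a=\theta_{a_0}\circ\dots\circ\theta_{a_l}$ is defined and continuous on $[X\upto a_l]$. By continuity at $X$, we can choose $k_0<k_1<\cdots$ so that $\theta_a(Z)\upto i$ is the same for all $Z\in[X\upto k_i]$ whenever $\emptyset\neq a\subseteq\{k_0,\dots,k_{i-1}\}$.

Let $S$ be an infinite subset of $H=\{k_0,k_1,\dots\}$. By the choice of $H$, the $l$-th term of the sequence $\theta_{\{s_0,\dots,s_l\}}(X)$ agrees with all later terms on the first $l$ digits. So the sequence converges to some $Z_S\in[X\upto s_0]$, and $Z_S=\theta_{s_0}(Z_{S^-})$ by continuity. Thus $S\mapsto\A(Z_S)$ is bad on $[H]^\om$. After identifying $H$ with $\om$, this contradicts $(*)$.
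\end{proof}

The AD$^+$ part of Fact \ref{fact:star} is deduced in \cite{KM18} from a theorem of Louveau and Simpson \cite{LS82}. Since that is a theorem of ZFC, we include an argument that avoids choice. It uses product forcing in the manner of Harrington and Shelah \cite{HS82}, together with the following standard results.
\begin{enumerate}
\item[(a)] AD$^+$ includes AD and DC$_{\mathbb R}$. It also provides, for each binary relation $R$ on reals, a set of ordinals $E$ and a formula $\chi$ such that $R(S,T)$ holds exactly when $L[E,S,T]\models\chi(E,S,T)$. Under AD, $\om_1$ is inaccessible in every inner model of ZFC. See \cite{Lar23}.
\item[(b)] Every infinite subset of a Mathias-generic real over an inner model of ZFC is Mathias-generic over that model \cite{Mat77}.
\item[(c)] A Borel map from $[H]^\om$ to a countable discrete space is continuous on $[H']^\om$ for some infinite $H'\subseteq H$. This is a consequence of the Galvin--Prikry theorem; see \cite{Sim85}.
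\end{enumerate}

\begin{proof}[Proof of Fact \ref{fact:star}]
First assume AD, and suppose that $F\colon[\om]^\om\to 2$ is bad. By the Baire property, $F$ is constant on a comeager set of extensions of some finite increasing string $t$. Fix $k$ above all entries of $t$. For comeager many $T$ with $\min T>k$, we have $F(t\fr T)=F(t\fr k\fr T)$. Deleting the least element always flips the value of $F$, so $F(T)=F(k\fr T)$. This contradicts badness.

Now assume AD$^+$, let $\Q$ be a bqo, and let $F\colon[\om]^\om\to\Q$. Write $S\sim T$ if $F(S)\leQ F(T)\leQ F(S)$. A bqo has no infinite descending sequence and no infinite sequence of pairwise incomparable elements. So any set of pairwise $\sim$-inequivalent reals can be well-ordered: order it first by the rank of $F(S)$ in the range of $F$, and then lexicographically within each rank, where there are only finitely many. By AD, there is therefore no family of pairwise inequivalent reals indexed by $2^\om$.

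Take $E$ as in (a) for $\sim$, and let $\mathbb P$ be the Mathias forcing of $L[E]$. Only countably many subsets of $\mathbb P\times\mathbb P$ lie in $L[E]$, and whether two mutually generic reals are equivalent is decided by the forcing. Call $p\in\mathbb P$ \emph{decisive} if $(p,p)$ forces the two generic reals to be equivalent.

The decisive conditions are dense. Otherwise, every $q$ below some fixed condition has extensions $q_0,q_1$ such that $(q_0,q_1)$ forces inequivalence. Build a binary tree of conditions by splitting in this way, arranging that each pair of distinct nodes on level $n$ lies in the first $n$ dense open subsets of $\mathbb P\times\mathbb P$ from $L[E]$. Its branches give pairwise inequivalent reals indexed by $2^\om$, which is impossible.

Two generic reals that satisfy the same decisive condition are equivalent, because some third real satisfying it is mutually generic with each of them. Let $H$ be generic. By (b), the decisive conditions cover $[H]^\om$ with countably many closed sets, on each of which $F$ is constant up to equivalence in $\Q$. So on $[H]^\om$ the map $F$ is pointwise equivalent to a Borel map with countable range. By (c), that map is continuous on some $[H']^\om$. Since $\Q$ is a bqo, $F$ is not bad.
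\end{proof}

Like the original proof, ours can be restricted to definable functions with countable range. Every $\Q$-valued function we construct comes from the given ones by continuous substitutions and countable joins. Every payoff set compares two such functions after substituting continuous maps with $G_\delta$ domains. Theorem \ref{thm:Q} therefore holds for Borel functions with countable range in ZFC, by Borel determinacy and (c). It likewise holds for projective functions with countable range under PD$+$DC, since projective sets are then determined and Ramsey.

\end{document}
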